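\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{dfntn}[thrm]{Definition}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bef}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bzeta}{{\boldsymbol\zeta}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mA}{\mathcal{A}}
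\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{A Short Proof of Well-Posedness for the Two-Dimensional Navier-Stokes Equations with Forces of Low Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Casas and Kunisch on the two-dimensional Navier-Stokes equations with forces in $L^q(0,T;\bW^{-1,p}(\Omega))$. The Stokes problem is solved by interpolating between the strong solution operator and its transpose, in Sobolev spaces that carry no boundary or divergence condition. The nonlinear problem is then a single equation in $L^4$, which is solved by finitely many contractions. The proof covers $\frac43\le p<2$ and $4\le q<\infty$, which contains the original range, and it gives an explicit bound for the solution.
\end{abstract}

\section{Introduction}
\label{S1}

Let $\Omega\subset\mathbb{R}^2$ be a bounded connected domain with $C^3$ boundary $\Gamma$, let $\nu>0$, and let $I=(0,T)$ with $T<\infty$. Our subject is the system
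\begin{equation}
\left\{\begin{array}{l}\displaystyle\frac{\partial \by}{\partial t}-\nu\Delta\by+(\by\cdot\nabla)\by+\nabla\p=\bef\ \text{ in } Q=\Omega\times I,\\[1.2ex]
\div\by=0\ \text{ in } Q,\quad \by=0\ \text{ on }\Gamma\times I,\quad \by(0)=\by_0\ \text{ in }\Omega,\end{array}\right.
\label{E1.1}
\end{equation}
with a force $\bef\in L^q(I;\bW^{-1,p}(\Omega))$, $p<2$. Such forces may be measures in the space variable, and they lie outside the reach of the usual energy method.

Casas and Kunisch \cite[Theorem 2.4]{CK} proved that \eqref{E1.1} has a unique solution if $\frac43\le p<2$ and $q>\frac{2p}{p-1}$. They begin with maximal regularity of the Stokes operator in $\bL^p(\Omega)$ and carry it over to negative order by means of the square root of this operator. The domain of the square root is identified through the $H^\infty$-calculus. They then estimate the convection term on a sum of two spaces in four cases, solve a perturbed Navier-Stokes system by the Galerkin method, and obtain uniqueness by raising the regularity of the difference of two solutions.

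We start from the same classical maximal regularity theorem in $\bL^p(\Omega)$, but need none of these further steps. Two observations replace them.

First, the Stokes solution operator is defined on all forces, solenoidal or not, and it gains two derivatives. So does its transpose. Interpolating the two bounds involves only the plain Sobolev spaces $\bW^{k,p}(\Omega)$, $k=0,1,2$, and their duals. The boundary condition and the divergence constraint survive because they define a closed subspace. Hence no space of solenoidal fields has to be identified as a fractional domain or a complex interpolation space.

Second, let $\bz$ be the Stokes solution for the data $(\bef,\by_0)$. The energy identity for $\by-\bz$ gives
\[
\|\by-\bz\|_{\bL^4(\Omega\times(0,t))}\le\kappa\,\big\|\,|\bz|\,|\by|\,\big\|_{L^2(\Omega\times(0,t))},
\]
whose right hand side is \emph{linear} in $|\by|$. The difference of two solutions obeys an inequality of the same form, so one elementary lemma yields both the a priori bound and uniqueness. The bound in turn limits the number of contraction steps needed to reach the time $T$.

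Both halves of the argument have predecessors. Transposition followed by interpolation is the method of Lions and Magenes \cite{LM}. For the Stokes system, Schumacher \cite{Sch} has developed such a theory in weighted Bessel potential spaces, ranging from very weak to strong solutions and allowing fully inhomogeneous data. Gabel and Tolksdorf \cite{GT} treat the weak Stokes operator on planar Lipschitz domains, again through the square root. Our shortcut uses second derivatives and does not apply to such domains. Subtracting the Stokes solution and applying the contraction principle in $\bL^4(Q)$ is a device from the theory of the stochastic equations; see Da Prato and Zabczyk \cite{DZ} and Zhu, Brze\'zniak and Liu \cite{ZBL}. Proposition \ref{P2.4} below is in substance the deterministic result of \cite[Section 3]{ZBL}, which is obtained there from a Gronwall estimate for the kinetic energy and a continuation argument. What we contribute is the short form that the two observations give to these methods. No result of \cite{CK,GT,Sch,DZ,ZBL} is used.

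Section \ref{S2} states the main theorem and derives it from a result on the Stokes system and a result on an equation in $\bL^4(Q)$. These are proved in Sections \ref{S3} and \ref{S4}.
\vspace{2mm}

\noindent\textbf{NOTATION}\vspace{2mm}

The dimension is $d=2$, except in Theorem \ref{T2.3} and its proof, where any $d\ge2$ is allowed. Boldface indicates vector fields and spaces of vector fields, and $s'$ is the exponent conjugate to $s$. For $1<r,s<\infty$ we put
\[
\bW_s=\{\bu\in\bW_0^{1,s}(\Omega):\div\bu=0\},\qquad \|\bu\|_{\bW_s}=\|\nabla\bu\|_{\bL^s(\Omega)}.
\]
The solenoidal fields of class $C_0^\infty(\Omega)$ are dense in $\bW_s$. Their closure in $\bL^2(\Omega)$ is $\bH$, and $\bV=\bW_2$. The pairing $\int_\Omega\bu\cdot\bpsi\,dx$ embeds $\bW_s$ into the dual space $(\bW_{s'})'$, and $\mA:\bW_s\to(\bW_{s'})'$ is the bounded operator
\[
\langle\mA\bu,\bpsi\rangle=\nu\int_\Omega\nabla\bu:\nabla\bpsi\,dx.
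\]
As in \cite{CK}, we set
\[
\bW_{r,s}(0,T)=L^r(I;\bW_s)\cap W^{1,r}(I;(\bW_{s'})'),\qquad \bB_{s,r}=((\bW_{s'})',\bW_s)_{1-1/r,r},
\]
and $\bW(0,T)=\bW_{2,2}(0,T)$. The spaces $\bW_{r,s}(0,T)$ increase when $r$ or $s$ decreases. By the trace theorem of real interpolation, $\bu\mapsto\bu(0)$ maps $\bW_{r,s}(0,T)$ continuously onto $\bB_{s,r}$; see \cite[Section III.4.10]{Amann}. Moreover $\bB_{2,2}=\bH$ and $\bW(0,T)\subset C([0,T];\bH)$, and $\frac{d}{dt}\|\bw\|^2_{\bL^2(\Omega)}=2\langle\bw',\bw\rangle$ for $\bw\in\bW(0,T)$; see \cite{LM} and \cite[Lemma III.1.2]{Temam}.

For matrices we use the Frobenius norm and the conventions $(\bu\otimes\bv)_{ij}=u_iv_j$, $(\nabla\bpsi)_{ij}=\partial_i\psi_j$, and $(\div G)_j=\sum_i\partial_iG_{ij}$. Finally, $Q_t=\Omega\times(0,t)$, and $\|\cdot\|_t$ is the norm of $L^4(Q_t)$. The letter $C$ denotes constants that depend only on $\Omega$, $T$, $\nu$ and the exponents.

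\section{Well-Posedness Results}
\label{S2}

From now on
\begin{equation}
\frac43\le p<2\quad\text{and}\quad 4\le q<\infty.
\label{E2.1}
\end{equation}
Since $\frac{2p}{p-1}>4$ for $p<2$, this includes all the exponents admitted in \cite{CK}. The spaces of initial values and of solutions are
\[
\bY_0=\bH+\bB_{p,q},\qquad \mY=\bW(0,T)+\bW_{q,p}(0,T),
\]
each with the usual infimum norm of a sum. We have the continuous embedding
\begin{equation}
\mY\subset\bL^4(Q)\cap\bW_{2,p}(0,T).
\label{E2.2}
\end{equation}
Indeed, both summands lie in $\bW_{2,p}(0,T)$. The second lies in $\bL^4(Q)$ because $\bW_p\subset\bL^4(\Omega)$ and $q\ge4$. The first does so by Ladyzhenskaya's inequality \cite[Lemma III.3.3]{Temam}
\begin{equation}
\|\bw\|^4_{\bL^4(\Omega)}\le2\,\|\bw\|^2_{\bL^2(\Omega)}\|\nabla\bw\|^2_{\bL^2(\Omega)}\qquad\forall\bw\in\bH_0^1(\Omega).
\label{E2.3}
\end{equation}
For $\by\in\mY$ it follows that $\by\otimes\by$ is square integrable on $Q$. The product rule, together with $\div\by=0$, gives $(\by\cdot\nabla)\by=\div(\by\otimes\by)$. The notion of solution in \cite{CK} can therefore be stated as follows.

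\begin{dfntn}
A function $\by\in\mY$ is a variational solution of \eqref{E1.1} if $\by(0)=\by_0$ and, for almost every $t\in I$,
\begin{equation}
\langle\by'+\mA\by,\bpsi\rangle=\langle\bef,\bpsi\rangle+\int_\Omega(\by\otimes\by):\nabla\bpsi\,dx\qquad\forall\bpsi\in\bW_{p'}.
\label{E2.4}
\end{equation}
If in addition the first equation of \eqref{E1.1} holds in the sense of distributions, the pair $(\by,\p)$ is a solution of \eqref{E1.1}.
\end{dfntn}

Our goal is the following theorem.

\begin{thrm}
\label{T2.2}
Assume \eqref{E2.1}. For every $\bef\in L^q(I;\bW^{-1,p}(\Omega))$ and $\by_0\in\bY_0$, system \eqref{E1.1} has exactly one solution $(\by,\p)\in\mY\times W^{-1,q}(I;L^p(\Omega)/\mathbb{R})$. It satisfies
\begin{equation}
\|\by\|_\mY\le C\rho\,e^{C\rho^4},\qquad\text{where }\ \rho=\|\bef\|_{L^q(I;(\bW_{p'})')}+\|\by_0\|_{\bY_0}.
\label{E2.5}
\end{equation}
\end{thrm}

The right hand side of \eqref{E2.5} is nondecreasing in $\rho$ and vanishes at $\rho=0$, so it serves as the function $\eta_{p,q}$ of \cite[Theorem 2.4]{CK}.

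Two results enter the proof. The first is the linear theorem \cite[Theorem 2.5]{CK}, stated for the velocity. We prove it anew in Section \ref{S3}.

\begin{thrm}
\label{T2.3}
Let $d\ge2$ and $1<r,s<\infty$. For every $\bg\in L^r(I;(\bW_{s'})')$ and $\bu_0\in\bB_{s,r}$, the problem
\begin{equation}
\bu'+\mA\bu=\bg\ \text{ in } I,\qquad\bu(0)=\bu_0
\label{E2.6}
\end{equation}
has exactly one solution $\bu\in\bW_{r,s}(0,T)$, and
\[
\|\bu\|_{\bW_{r,s}(0,T)}\le C\big(\|\bg\|_{L^r(I;(\bW_{s'})')}+\|\bu_0\|_{\bB_{s,r}}\big).
\]
\end{thrm}

The classical case $r=s=2$ provides a bounded linear operator $K:L^2(Q)^{2\times2}\to\bW(0,T)$, where $\bw=KG$ solves
\begin{equation}
\langle\bw'+\mA\bw,\bpsi\rangle=\int_\Omega G:\nabla\bpsi\,dx\quad\forall\bpsi\in\bV,\qquad\bw(0)=0.
\label{E2.7}
\end{equation}
The second result, proved in Section \ref{S4}, does not involve $p$ and $q$.

\begin{prpstn}
\label{P2.4}
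For every $\bz\in\bL^4(Q)$ with $\div\bz=0$, the equation
\begin{equation}
\by=\bz+K(\by\otimes\by)
\label{E2.8}
\end{equation}
has exactly one solution $\by\in\bL^4(Q)$, and
\begin{equation}
\|\by\|_T\le M:=2^{\,1+32\nu^{-3}\|\bz\|_T^4}\,\|\bz\|_T.
\label{E2.9}
\end{equation}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{T2.2}]
Write $\by_0=\by_{01}+\by_{02}$ with $\|\by_{01}\|_\bH+\|\by_{02}\|_{\bB_{p,q}}\le2\|\by_0\|_{\bY_0}$. Apply Theorem \ref{T2.3} with $(r,s)=(2,2)$ to the data $(0,\by_{01})$, and with $(r,s)=(q,p)$ to the data $(\bef,\by_{02})$. The sum $\bz$ of the two solutions satisfies
\[
\bz'+\mA\bz=\bef,\qquad\bz(0)=\by_0,\qquad\|\bz\|_\mY\le C\rho.
\]
For any $\by\in\bL^4(Q)$, the function $\bz+K(\by\otimes\by)$ belongs to $\mY$ and solves \eqref{E2.6} with the data $(\bef-\div(\by\otimes\by),\by_0)$. By Theorem \ref{T2.3} with $(r,s)=(2,p)$, no other element of $\bW_{2,p}(0,T)$ does. In view of \eqref{E2.2}, the variational solutions of \eqref{E1.1} are thus precisely the solutions of \eqref{E2.8} in $\bL^4(Q)$. Proposition \ref{P2.4} shows that there is exactly one. Moreover
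\[
\|\by\|_\mY\le\|\bz\|_\mY+C\|\by\|_T^2,
\]
and \eqref{E2.5} follows from \eqref{E2.9} and $\|\bz\|_T\le C\rho$.

The pressure is recovered in the standard way. By de Rham's theorem \cite[Section II.2]{Sohr}, the gradient is an isomorphism from $L^p(\Omega)/\mathbb{R}$ onto the subspace of those elements of $\bW^{-1,p}(\Omega)$ that vanish on $\bW_{p'}$. Extend $\by_0\in(\bW_{p'})'$ to some $\tilde\by_0\in\bW^{-1,p}(\Omega)$ by the Hahn-Banach theorem, and put
\[
\be(t)=\tilde\by_0-\by(t)+\int_0^t\big(\bef+\nu\Delta\by-\div(\by\otimes\by)\big)\,d\tau.
\]
The integrand lies in $L^2(I;\bW^{-1,p}(\Omega))$, and $\by\in\mY\subset L^q(I;\bL^2(\Omega))$. Hence $\be\in L^q(I;\bW^{-1,p}(\Omega))$. Integrating \eqref{E2.4} in time shows that $\be(t)$ vanishes on $\bW_{p'}$ for almost every $t$. Therefore $\be=\nabla\pi$ with $\pi\in L^q(I;L^p(\Omega)/\mathbb{R})$. Differentiation in $t$ shows that $\p=\partial_t\pi\in W^{-1,q}(I;L^p(\Omega)/\mathbb{R})$ satisfies \eqref{E1.1}. Since \eqref{E1.1} determines $\nabla\p$ and $\Omega$ is connected, $\p$ is unique in this space.
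\end{proof}

\section{Proof of Theorem \ref{T2.3}}
\label{S3}

{\em (i) Two classical facts.} For $k=0,1,2$ let
\[
X_k=L^r(I;\bW^{k,s}(\Omega)),\qquad Z_k=L^{r'}(I;\bW^{k,s'}(\Omega)).
\]
No boundary or divergence condition is imposed in these spaces. They are reflexive, and $Z_2\subset Z_1\subset Z_0$ densely. Hence $X_0=Z_0'\subset Z_1'\subset Z_2'$, again densely.

The first fact is the existence of strong solutions, valid for all $1<r,s<\infty$ on bounded $C^3$ domains \cite{GS,GHHSS}. For each $\bef\in X_0$ there is a unique
\[
\bu=S\bef\in X_2\cap L^r(I;\bW_s)\cap W^{1,r}(I;\bL^s(\Omega))
\]
such that $\bu(0)=0$ and $\partial_t\bu-\nu\Delta\bu+\nabla\pi=\bef$ for some $\pi\in L^r(I;W^{1,s}(\Omega))$, and the linear operator $S:X_0\to X_2$ is bounded. Testing with solenoidal fields, we see that $\bu=S\bef$ satisfies, for almost every $t$,
\begin{equation}
\int_\Omega(\partial_t\bu\cdot\bpsi+\nu\nabla\bu:\nabla\bpsi)\,dx=\int_\Omega\bef\cdot\bpsi\,dx\qquad\forall\bpsi\in\bW_{s'}.
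\label{E3.1}
\end{equation}

The second fact concerns complex interpolation (of the complexified spaces):
\begin{equation}
[X_2,X_0]_{1/2}=X_1,\qquad[Z_0',Z_2']_{1/2}=Z_1'.
\label{E3.2}
\end{equation}
This is the textbook formula $[L^s,W^{2,s}]_{1/2}=W^{1,s}$, which passes from $\mathbb{R}^d$ to $\Omega$ by extension and restriction \cite[Theorems 6.2.3, 6.4.2 and 6.4.5]{BL}, combined with the rules for Bochner spaces \cite[Theorem 5.1.2]{BL} and for duals of reflexive spaces \cite[Corollary 4.5.2]{BL}.

{\em (ii) A duality identity.} For $\bh\in Z_0$ let $\bv=R\bh$ be the strong solution of the backward Stokes problem
\[
-\partial_t\bv-\nu\Delta\bv+\nabla\pi=\bh,\qquad\bv(T)=0.
\]
It is furnished by step (i) with the exponents $(r',s')$ and with $t$ replaced by $T-t$. In particular $R:Z_0\to Z_2$ is bounded and $\bv(t)\in\bW_{s'}$ for almost every $t$. Let $\bu\in L^r(I;\bW_s)\cap W^{1,r}(I;\bL^s(\Omega))$ with $\bu(0)=0$. Multiplying the backward equation by $\bu$ and integrating by parts gives
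\begin{equation}
\int_Q\bu\cdot\bh\,dx\,dt=\int_Q\big(\partial_t\bu\cdot R\bh+\nu\nabla\bu:\nabla R\bh\big)\,dx\,dt.
\label{E3.3}
\end{equation}

{\em (iii) Uniqueness.} Suppose that $\bu\in\bW_{r,s}(0,T)$ solves \eqref{E2.6} with zero data. Then $\bU(t)=\int_0^t\bu\,d\tau$ lies in $W^{1,r}(I;\bW_s)$ and satisfies $\bU'+\mA\bU=0$, $\bU(0)=0$. So \eqref{E3.3} applies to $\bU$, and its right hand side vanishes for every $\bh\in Z_0$. Thus $\bU=0$, and $\bu=0$.

{\em (iv) The estimate.} For $\bef\in X_0$, \eqref{E3.3} and \eqref{E3.1} yield
\[
\int_QS\bef\cdot\bh\,dx\,dt=\int_Q\bef\cdot R\bh\,dx\,dt\qquad\forall\bh\in Z_0.
\]
In other words, the bounded operator $R':Z_2'\to X_0$ extends the bounded operator $S:Z_0'\to X_2$. By \eqref{E3.2}, it maps $Z_1'$ boundedly into $X_1$. Hence $\|S\bef\|_{X_1}\le C\|\bef\|_{Z_1'}$ for $\bef\in X_0$. Now \eqref{E3.1} bounds the time derivative in $L^r(I;(\bW_{s'})')$, and we arrive at
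\begin{equation}
\|S\bef\|_{\bW_{r,s}(0,T)}\le C\|\bef\|_{Z_1'}\qquad\forall\bef\in X_0.
\label{E3.4}
\end{equation}

{\em (v) Existence.} Assume first that $\bu_0=0$. The space $L^r(I;(\bW_{s'})')$ is the dual of the closed subspace $L^{r'}(I;\bW_{s'})$ of $Z_1$. By the Hahn-Banach theorem, $\bg$ has an extension $\tilde\bg\in Z_1'$ with $\|\tilde\bg\|_{Z_1'}\le C\|\bg\|_{L^r(I;(\bW_{s'})')}$. Choose $\bef_n\in X_0$ with $\bef_n\to\tilde\bg$ in $Z_1'$. By \eqref{E3.4}, the sequence $S\bef_n$ converges in $\bW_{r,s}(0,T)$. Its limit solves \eqref{E2.6} by \eqref{E3.1}, and obeys the asserted bound.

For general $\bu_0$, the trace theorem gives $\bv\in\bW_{r,s}(0,T)$ with $\bv(0)=\bu_0$ and $\|\bv\|_{\bW_{r,s}(0,T)}\le C\|\bu_0\|_{\bB_{s,r}}$. Add to $\bv$ the solution for the data $(\bg-\bv'-\mA\bv,0)$. \qed

\section{Proof of Proposition \ref{P2.4}}
\label{S4}

Put $\kappa=(2/\nu^3)^{1/4}$. We begin with the energy estimate.

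\begin{lmm}
\label{L4.1}
Let $F,G\in L^2(Q)^{2\times2}$ and $\bw=KG$. If $\int_\Omega(G-F):\nabla\bw\,dx=0$ almost everywhere in $(0,t)$, then $\|\bw\|_t\le\kappa\|F\|_{L^2(Q_t)}$.
\end{lmm}

\begin{proof}
Taking $\bpsi=\bw$ in \eqref{E2.7} and using Young's inequality, we get
\[
\frac{d}{dt}\|\bw\|^2_{\bL^2(\Omega)}+\nu\|\nabla\bw\|^2_{\bL^2(\Omega)}\le\frac1\nu\|F\|^2_{L^2(\Omega)}\quad\text{in }(0,t).
\]
So $\sup_{(0,t)}\|\bw\|^2_{\bL^2(\Omega)}$ and $\nu\|\nabla\bw\|^2_{L^2(Q_t)}$ are both at most $\nu^{-1}\|F\|^2_{L^2(Q_t)}$. Now integrate \eqref{E2.3} over $(0,t)$.
\end{proof}

The choice $F=G$ gives
\begin{equation}
\|KG\|_t\le\kappa\|G\|_{L^2(Q_t)}\qquad\forall t\in[0,T].
\label{E4.1}
\end{equation}
In particular $KG$ vanishes on $Q_t$ whenever $G$ does. The next lemma takes the place of Gronwall's inequality.

\begin{lmm}
\label{L4.2}
Let $u,h\in L^4(Q_\tau)$ and $\alpha\ge0$. If $\|u\|_t\le\alpha+\|hu\|_{L^2(Q_t)}$ for all $t\le\tau$, then $\|u\|_\tau\le2^{\,1+16\|h\|_\tau^4}\alpha$.
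\end{lmm}

\begin{proof}
Choose $0=t_0<\dots<t_n=\tau$, with $n\le1+16\|h\|^4_\tau$, so that the $L^4$ norm of $h$ on each $\Omega\times(t_{j-1},t_j)$ is at most $\frac12$. By H\"older's inequality, the finite numbers $\sigma_j=\alpha+\|hu\|_{L^2(Q_{t_j})}$ satisfy
\[
\sigma_j\le\sigma_{j-1}+\tfrac12\|u\|_{t_j}\le\sigma_{j-1}+\tfrac12\sigma_j.
\]
Hence $\|u\|_\tau\le\sigma_n\le2^n\sigma_0=2^n\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2.4}]
We call $\by\in\bL^4(Q)$ a {\em solution up to time $\tau$} if it satisfies \eqref{E2.8} on $Q_\tau$ and vanishes on $Q\setminus Q_\tau$.

{\em I - A priori bound.} Let $\by$ be a solution up to time $\tau$, and let $\bw=K(\by\otimes\by)$. On $Q_\tau$ we have $\by=\bz+\bw$, hence $\div\by=0$ and
\[
\int_\Omega(\by\otimes\by-\by\otimes\bz):\nabla\bw\,dx=\frac12\int_\Omega\by\cdot\nabla|\bw|^2\,dx=0\quad\text{a.e. in }(0,\tau).
\]
The last equality is clear if $\bw(t)$ is replaced by a field of class $C_0^\infty(\Omega)$. It extends to $\bH^1_0(\Omega)$ by density, because $\by(t)\in\bL^4(\Omega)$. Lemma \ref{L4.1} with $F=\by\otimes\bz$ now gives
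\[
\|\by\|_t\le\|\bz\|_T+\kappa\,\big\|\,|\bz|\,|\by|\,\big\|_{L^2(Q_t)}\qquad\forall t\le\tau.
\]
From Lemma \ref{L4.2} with $h=\kappa|\bz|$ we conclude that $\|\by\|_\tau\le M$, with $M$ as in \eqref{E2.9}.

{\em II - Uniqueness.} The difference $\bu=\by_1-\by_2$ of two solutions of \eqref{E2.8} satisfies $\bu=K(\by_1\otimes\bu+\bu\otimes\by_2)$. By \eqref{E4.1}, Lemma \ref{L4.2} applies to $|\bu|$ with $\alpha=0$ and $h=\kappa(|\by_1|+|\by_2|)$. Thus $\bu=0$.

{\em III - Existence.} The zero function is a solution up to time $0$. We show how to prolong a solution $\by$ up to a time $\tau<T$. Put $\varepsilon=1/(8\kappa)$ and $\bzeta=\bz+K(\by\otimes\by)\in\bL^4(Q)$. Let $\tau^*$ be the largest number in $(\tau,T]$ for which the characteristic function $\chi$ of $\Omega\times(\tau,\tau^*)$ satisfies $\|\chi\bzeta\|_T\le\varepsilon$. Equality holds here if $\tau^*<T$. On the ball $\|\bv\|_T\le2\varepsilon$ of $\bL^4(Q)$ consider the map
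\[
\Phi(\bv)=\chi\,\big(\bzeta+K(\bv\otimes\bv)\big).
\]
By \eqref{E4.1} and $4\kappa\varepsilon=\frac12$, we have on this ball
\[
\|\Phi(\bv)-\chi\bzeta\|_T\le\frac\varepsilon2,\qquad\|\Phi(\bv_1)-\Phi(\bv_2)\|_T\le\frac12\|\bv_1-\bv_2\|_T.
\]
So $\Phi$ is a contraction of the ball into itself, and it has a fixed point $\bv=\chi\bv$. As $\by$ and $\bv$ are supported in disjoint time intervals,
\[
\bz+K\big((\by+\bv)\otimes(\by+\bv)\big)=\bzeta+K(\bv\otimes\bv).
\]
The right hand side equals $\by$ on $Q_\tau$, where $K(\bv\otimes\bv)$ vanishes, and it equals $\bv$ on $\Omega\times(\tau,\tau^*)$. Hence $\by+\bv$ is a solution up to time $\tau^*$.

If $\tau^*<T$, then $\|\bv\|_T\ge\|\chi\bzeta\|_T-\frac\varepsilon2=\frac\varepsilon2$, and therefore
\[
\|\by+\bv\|_T^4=\|\by\|^4_T+\|\bv\|_T^4\ge\|\by\|_T^4+(\varepsilon/2)^4.
\]
By part I, this can happen at most $(2M/\varepsilon)^4$ times in succession. After finitely many prolongations we thus obtain a solution up to time $T$, and it satisfies \eqref{E2.9}.
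\end{proof}

\end{document}
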